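\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}

\begin{document}

\title[Codegree conditions for Hamiltonian cycles]{Codegree conditions with small error terms for Hamiltonian cycles in uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sch\"ulke proved a P\'osa-type condition for tight Hamiltonian cycles in $3$-uniform hypergraphs, and Zhang recently extended it to a Chv\'atal-type condition in every uniformity. Both conditions contain an error term $\alpha n$. We show that this term can be replaced by $n^{1-c}$, and by a constant as soon as the minimum codegree is linear in $n$.

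We also determine, up to a perturbation by $n^{1-c}$, all nondecreasing sequences $(a_i)$ for which the codegree condition $d(S)\ge a_{\min S}$ forces a tight Hamiltonian cycle. This is an analogue of Chv\'atal's characterisation for every uniformity $k\ge3$.
\end{abstract}

\maketitle

\section{Introduction}

By Dirac's theorem~\cite{Dirac}, a graph on $n\ge3$ vertices with minimum degree at least $n/2$ is Hamiltonian. P\'osa~\cite{Posa} showed that it suffices for the degrees $d_1\le\dots\le d_n$ to satisfy $d_i>i$ for all $i<n/2$. Chv\'atal~\cite{Chvatal} weakened this to ``$d_i>i$ or $d_{n-i}\ge n-i$'' and showed that every degree sequence violating his condition is dominated by that of a non-Hamiltonian graph.

We study these questions for $k$-uniform hypergraphs, or \emph{$k$-graphs}, where $k\ge3$ is fixed. Let $H$ be a $k$-graph on a set $V$. A \emph{neighbour} of a $(k-1)$-set $S$ is a vertex $v$ such that $S\cup\{v\}$ is an edge. The number of neighbours is the \emph{codegree} $d(S)$, and $\delta_{k-1}(H)$ is the minimum codegree. The \emph{link} $L_A$ of a $(k-2)$-set $A$ is the graph on $V\setminus A$ formed by the pairs that complete $A$ to an edge. A (tight) \emph{walk} is a sequence of vertices in which any $k$ consecutive terms form an edge, and a \emph{closed walk} is a cyclic sequence with this property. If no vertex is repeated, we speak of a \emph{path} and a \emph{cycle}. We call $H$ \emph{Hamiltonian} if some cycle contains all vertices.

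R\"odl, Ruci\'nski, and Szemer\'edi~\cite{RRS06,RRS08} proved that $\delta_{k-1}(H)\ge n/2+o(n)$ forces a Hamiltonian cycle, and they found the exact threshold for $k=3$ in~\cite{RRS11}. Lang, Letzter, Ranganathan, and Sanhueza-Matamala have announced the exact threshold for all $k$ and large $n$ (see~\cite{Zhang}). The first result in the spirit of P\'osa's theorem is due to Sch\"ulke~\cite{Sch}.

\begin{theorem}[Sch\"ulke]\label{thm:sch}
Let $\alpha>0$ and let $n$ be sufficiently large. Every $3$-graph on $[n]$ in which all pairs satisfy $d(i,j)\ge\min(i,j,n/2)+\alpha n$ is Hamiltonian.
\end{theorem}

Zhang~\cite{Zhang} generalised this as follows. Put $N=n-k+2$. We say that a $k$-graph on $[n]$ satisfies \emph{condition $Z(s)$} if for every $(k-2)$-set $A$ and every integer $1\le i<\min(\min A,N/2)$ at least one of the following holds:
\begin{itemize}
\item[(Z1)] fewer than $i$ vertices of $L_A$ have degree less than $i+s$;
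\item[(Z2)] at least $i+s$ vertices of $L_A$ have degree at least $N-i$.
\end{itemize}
Note that (Z1) always holds under the P\'osa-type condition
\begin{equation}\label{eq:posa}
d(S)\ge\min(\min S,n/2)+s\qquad\text{for all $(k-1)$-sets $S$.}
\end{equation}

\begin{theorem}[Zhang]\label{thm:zhang}
Let $k\ge3$, $0<\alpha<1/4$, and let $n$ be sufficiently large. Every $k$-graph on $[n]$ satisfying $Z(\lceil\alpha n\rceil)$ is Hamiltonian.
\end{theorem}

Both authors ask whether the term $\alpha n$ can be dispensed with. Our main result bounds the necessary error in terms of the relative minimum codegree alone.

\begin{theorem}[Main result]\label{thm:main}
For every $k\ge3$ there is a $K$ such that the following holds for all $0<\eps\le1/2$ and all integers $n\ge s\ge\eps^{-K}$. If a $k$-graph $H$ on $[n]$ satisfies $Z(s)$ and $\delta_{k-1}(H)\ge\eps n$, then $H$ is Hamiltonian.
\end{theorem}

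The case $A=S\setminus\{\min S\}$, $i=1$ of $Z(s)$ gives $d(S)\ge s$. Hence we may take $\eps=n^{-1/(K+1)}$ without any further assumption, or else keep $\eps$ fixed.

\begin{cor}\label{cor:main}
For $k\ge3$ and $\eps>0$ there are $c=c(k)>0$ and $C=C(k,\eps)$ such that, for large $n$, a $k$-graph $H$ on $[n]$ satisfying $Z(s)$, and in particular one satisfying~\eqref{eq:posa}, is Hamiltonian in each of the following cases:
\begin{enumerate}
\item[(i)] $s\ge n^{1-c}$;
\item[(ii)] $s\ge C$ and $\delta_{k-1}(H)\ge\eps n$.
\end{enumerate}
\end{cor}

Each of the two parts contains Theorems~\ref{thm:sch} and~\ref{thm:zhang}. Part~(ii) also shows that $\delta_{k-1}(H)\ge n/2+O_k(1)$ suffices, which is weaker than the announced result mentioned above.

Sch\"ulke further asked for a characterisation of the codegree bounds that force a Hamiltonian cycle. For arbitrary bounds, Zhang~\cite{Zhang} showed that recognising them is NP-hard. We solve the problem approximately for all bounds of the shape used in Theorem~\ref{thm:sch}, that is, for nondecreasing functions of $\min S$.

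Consider integers $1\le a_1\le\dots\le a_n\le n$, and put $a_j=a_n$ for $j>n$. An index $i$ is \emph{critical} if $a_i\le i\le n/2$. A pair $(u,v)$ with $1\le u\le v\le n$ is \emph{free} if $a_v>n-i$ for every critical $i\ge u$. The sequence is \emph{feasible} if all real numbers $w_1\le\dots\le w_n$ with
\begin{equation}\label{eq:LP}
w_u+(k-2)w_v+w_{n+1-a_u}\ge0\qquad\text{for all free pairs $(u,v)$}
\end{equation}
have a nonnegative sum. This can be tested in polynomial time by linear programming.

\begin{theorem}\label{thm:seq}
For every $k\ge3$ there is a $c>0$ such that the following holds for large $n$, for $s=\lceil n^{1-c}\rceil$, and for all integers $1\le a_1\le\dots\le a_n\le n$.
\begin{enumerate}
\item[(i)] If the sequence is feasible, then every $k$-graph on $[n]$ with
\[d(S)\ge\min(a_{\min S+s}+s,\;n-k+1)\]
for all $(k-1)$-sets $S$ is Hamiltonian.
\item[(ii)] Otherwise some non-Hamiltonian $k$-graph on $[n]$ has $d(S)\ge a_{\min S}-k+1$ for all $(k-1)$-sets $S$.
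\end{enumerate}
\end{theorem}

The following examples show that some error term is needed and that Theorem~\ref{thm:seq} applies to hypergraphs which Theorem~\ref{thm:zhang} does not cover.

\begin{example}\label{ex}
(i) (Tuza~\cite{Tuza}, see also~\cite{Zhang}.) Let $k=3$, take all triples avoiding the vertex $1$, and let the link of $1$ be a spanning union of disjoint triangles. Then~\eqref{eq:posa} holds with $s=1$. There is no Hamiltonian cycle, since the link of $1$ has no path with three edges.

(ii) Let $k=3$ and $i=\lfloor n/10\rfloor$. Let the first $i$ terms of the sequence be $1$, the last $2i$ terms be $n$, and the others be $n-i$. Then~\eqref{eq:LP} includes $3w_{i+1}\ge0$ and $2w_{n+1-2i}+w_1\ge0$, so the sequence is feasible. Let $X=[i-2s]$ and let $Y$ consist of the last $3i$ vertices. Take all triples that avoid $X$, all with one vertex in $X$ and two in $Y$, and all that avoid $Y$ and have at least two vertices in $X$. Theorem~\ref{thm:seq}(i) applies to this $3$-graph. It has two tight components, whereas Zhang's condition allows only one (see Section~\ref{sec:degree}).
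\end{example}

We keep all dependencies between parameters polynomial. Parameters in hierarchies lie in $(0,1/2]$, and a statement holds for $x\ll y$ if it holds whenever $x\le y^C$, where $C$ is a sufficiently large constant \emph{depending only on $k$}. Constants in $O(\cdot)$ also depend only on $k$.

\subsection*{Organisation}
Section~\ref{sec:overview} contains a general criterion for Hamiltonicity, the statements of the main lemmas, and the deduction of our results from them. The lemmas behind the criterion are proved in Sections~\ref{sec:good}--\ref{sec:long}. In Section~\ref{sec:degree} we check that our degree conditions imply the criterion and prove Theorem~\ref{thm:seq}(ii). Section~\ref{sec:end} says what remains open.

\section{Overview and Final Proof}\label{sec:overview}

An \emph{ordered edge} is a $k$-tuple listing the vertices of an edge. A \emph{move} replaces one entry of an ordered edge so that another ordered edge results. If $f$ arises from $e$ by a move, then the concatenation $ef$ is a walk. A \emph{perfect fractional matching} is a nonnegative weighting of the edges with total weight $1$ at every vertex.

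\begin{dfn}
A pair $G\subseteq H$ of $k$-graphs on the same $n$-set $V$ is \emph{$(\eps,b)$-robust} if it has the following properties.
\begin{itemize}
\item[(D)] In each of $G$ and $H$, every $(k-1)$-set has codegree $0$ or at least $\eps n$.
\item[(S)] If we delete from $G$ at most $\eps n$ vertices and a set of edges covering each vertex at most $\eps n^{k-1}$ times, then the remainder has a perfect fractional matching.
\item[(C)] For every set $B$ of at most $b$ vertices, any two ordered edges of $G-B$ are joined by a sequence of moves in $H-B$.
\end{itemize}
\end{dfn}

\begin{prop}\label{prop:crit}
There is a $K_0=K_0(k)$ such that if $0<\eps\le1/2$ and $n,b\ge\eps^{-K_0}$, then $H$ is Hamiltonian for every $(\eps,b)$-robust pair $G\subseteq H$ on $n$ vertices.
\end{prop}

This is close in spirit to the Hamilton frameworks of Lang and Sanhueza-Matamala~\cite{LSM}, on which Zhang's proof rests. Their method requires connectivity to be inherited by most induced subgraphs of some bounded order. Property (C) only asks it to survive the deletion of boundedly many vertices, and this is the source of the constant error term.

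\begin{lemma}[Degree Conditions]\label{lem:degree}
Let $1/n\ll\eps'\ll\eps$ and let $H$ be a $k$-graph on $[n]$.
\begin{enumerate}
\item[(a)] If $\delta_{k-1}(H)\ge\eps n$ and $H$ satisfies $Z(s)$ with $2\le s\le n/2$, then the pair $H\subseteq H$ is $(\eps',s-2)$-robust.
\item[(b)] If $H$ satisfies the hypothesis of Theorem~\ref{thm:seq}(i) with $s=\eps n\le n/4$, then some pair $G\subseteq H$ is $(\eps',s/2)$-robust.
\end{enumerate}
\end{lemma}

The proof is given in Section~\ref{sec:degree}.

To prove Proposition~\ref{prop:crit} we use the absorption method of~\cite{RRS06}. For this proof and throughout Sections~\ref{sec:good}--\ref{sec:long}, we fix an $(\eps,b)$-robust pair $G\subseteq H$ and parameters
\begin{equation}\label{eq:hier}
1/n\ll\zeta\ll\sigma\ll\rho\ll\kappa\ll\beta\ll\eps\qquad\text{with}\qquad b\ge\kappa^{-9}.
\end{equation}
If $K_0$ is large, they can be chosen as fixed powers of $\eps$.

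Two ordered edges $e,f$ are \emph{compatible} if both $ef$ and $fe$ are paths in $H$. An edge of $G$ is \emph{good} if each of its orderings is compatible with at least $\beta n^k$ ordered edges of $G$. A \emph{good matching} is a set of disjoint good edges. A \emph{host} is a path $fg$ made of two compatible ordered edges, and it \emph{serves} every ordered edge compatible with both $f$ and $g$. Such an edge can be inserted between $f$ and $g$.

The plan is to build a short cycle with many hosts, to cover all other vertices by a good matching, and to insert this matching into the cycle. There may be divisibility obstacles to finding the matching. Given a partition $V=V_1\cup\dots\cup V_r$, the \emph{index vector} $\pi(X)\in\mathbb Z^r$ of a set or sequence $X$ counts its members in each class, with multiplicity. We write $\|\cdot\|$ for the $\ell_1$-norm, $\bu_1,\dots,\bu_r$ for the unit vectors, and $p=kr^k$. The next lemma says that a small change of the index vector removes every such obstacle.

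\begin{lemma}[Absorbing Set]\label{lem:set}
There is a partition $V=V_1\cup\dots\cup V_r$ into classes of size at least $\beta n$ such that for every $U\subseteq V$ with $|U|\le\rho n$ there is a set $A\subseteq V\setminus U$ with $|A|\le\sigma n$ and the following property. For every $L\subseteq V$ with $|L|\le\zeta n$ there is an $x\in\{0,\dots,p\}^r$ such that $A\cup L'$ has a perfect good matching whenever $L'\subseteq V\setminus A$ and $\pi(L')=\pi(L)-x$.
\end{lemma}

This is proved in Section~\ref{sec:set}. As $x$ is only known at the very end, we prepare one version of the short cycle for each possible $x$.

\begin{lemma}[Absorbing Cycle]\label{lem:cycle}
For every partition $V=V_1\cup\dots\cup V_r$ into classes of size at least $\beta n$, there are a set $U$ with $|U|\le\rho n$, a family of disjoint hosts, and cycles $C_x\subseteq H[U]$ for $x\in\{0,\dots,p\}^r$ such that
\begin{enumerate}
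\item[(a)] every ordered good edge is served by at least $\rho^4n$ of the hosts;
\item[(b)] every $C_x$ contains all these hosts as subpaths;
\item[(c)] $\pi(C_x)=\pi(C_0)+x$ and $|U\setminus V(C_x)|\le\kappa^{-9}$.
\end{enumerate}
\end{lemma}

This is proved in Section~\ref{sec:cycle}. It relies on the Connecting Lemma of Section~\ref{sec:connect}, which turns the walks supplied by (C) into paths. Since there are far fewer hosts than matching edges, most edges have to be joined into long paths before they are inserted. The last lemma, proved in Section~\ref{sec:long}, makes this possible.

\begin{lemma}[Long Paths]\label{lem:long}
For every $U\subseteq V$ with $|U|\le\eps n$ there is a good matching in $G-U$ that misses at most $\zeta n/2$ vertices of $G-U$ and whose edges can be ordered so that any $\zeta n$ of them include two compatible ones.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:crit}]
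Take the partition from Lemma~\ref{lem:set}. Then take $U$, the hosts, and the cycles from Lemma~\ref{lem:cycle}, and then the set $A$ from Lemma~\ref{lem:set}. Let $M$ be the matching that Lemma~\ref{lem:long} provides in $G-(U\cup A)$, and put
\[L_x=V\setminus\bigl(V(C_x)\cup A\cup V(M)\bigr).\]
We have $|L_0|\le\zeta n/2+\kappa^{-9}\le\zeta n$ and $\pi(L_x)=\pi(L_0)-x$. So for some $x$ the set $A\cup L_x$ has a perfect good matching $M'$, and $|M'|\le\sigma n$. It remains to insert $M$ and $M'$ into $C_x$.

Suppose that at most $\rho^4n/2$ hosts have been used and that more than $\sigma n$ edges of $M$ remain. By averaging, some unused host $fg$ serves at least $\rho^4\sigma n/2$ of them. The compatibility graph on these edges has independence number at most $\zeta n$. Hence its chromatic number is at least $\rho^4\sigma/(2\zeta)\ge1/\sigma$, and it contains a path $e_1,\dots,e_\ell$ with $\ell\ge1/\sigma$. Replace the subpath $fg$ of the cycle by $fe_1\dots e_\ell g$.

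After at most $\sigma n$ such steps, at most $2\sigma n$ edges of $M\cup M'$ remain, and we insert each of them into a host of its own. The whole process uses at most $3\sigma n\le\rho^4n/2$ hosts, so it can be completed. It results in a Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:seq}(i)]
Let $\eps'$ be a fixed power of $\eps$ for which Lemma~\ref{lem:degree} holds. In Theorem~\ref{thm:main}, if $K$ is large we may decrease $s$ to $\lceil(\eps')^{-K_0}\rceil+2\le n/2$, and Lemma~\ref{lem:degree}(a) and Proposition~\ref{prop:crit} apply. In Theorem~\ref{thm:seq}(i), put $\eps=s/n\ge n^{-c}$. If $c$ is small, then $1/n\ll\eps'$ and $s/2\ge(\eps')^{-K_0}$, so Lemma~\ref{lem:degree}(b) and Proposition~\ref{prop:crit} apply.
\end{proof}

\section{Good Edges}\label{sec:good}

We start with three standard tools. A \emph{box} in a family $\cE$ of ordered edges is a pair $(e,f)$ of disjoint $k$-tuples such that all $2^k$ tuples whose $i$th entry is $e_i$ or $f_i$ for each $i$ lie in $\cE$. The two members of a box are compatible. The first tool goes back to Erd\H os~\cite{Erdos} and follows from $k$ applications of the Cauchy--Schwarz inequality.

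\begin{lemma}\label{lem:box}
Any $\alpha n^k$ ordered edges contain at least $\alpha^{2^k}n^{2k}-k^2n^{2k-1}$ boxes.
\end{lemma}

The second is the dependent random choice argument of Gowers~\cite{Gowers}.

\begin{lemma}\label{lem:drc}
In a bipartite graph with classes $X,Y$ and at least $\alpha|X||Y|$ edges, there is a set $X'\subseteq X$ with $|X'|\ge\alpha|X|/4$ in which any two vertices are joined by at least $2^{-10}\alpha^5|X||Y|^2$ walks of length four.
\end{lemma}

\begin{proof}
Call a pair in $X^2$ poor if it has fewer than $\alpha^2|Y|/16$ common neighbours. Let $Z$ be the neighbourhood of a random vertex of $Y$, and let $m$ count the poor pairs in $Z^2$. Then $\mathbb E(|Z|^2-8m)\ge\alpha^2|X|^2/2$, so for some outcome $|Z|\ge\alpha|X|/2$ and $m\le|Z|^2/8$. Let $X'$ consist of the vertices of $Z$ that form a poor pair with at most $|Z|/4$ vertices of $Z$. Then $|X'|\ge|Z|/2$. For any two vertices of $X'$, at least $|Z|/2$ vertices form a poor pair with neither, and we use these as midpoints.
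\end{proof}

The third is the usual random selection of absorbers~\cite{RRS06}.

\begin{lemma}\label{lem:select}
Let $1/n\ll\mu\ll\alpha$ and $\ell\le3k^2$. Given at most $n^k$ families, each consisting of at least $\alpha n^\ell$ sequences of $\ell$ distinct vertices, one can choose at most $\mu n$ disjoint sequences from their union so that each family contains at least $\mu^2n$ of them.
\end{lemma}

\begin{proof}
Choose each sequence independently with probability $\mu n^{1-\ell}/4$. By the inequalities of Markov and Chernoff, some outcome has at most $\mu n$ sequences, at most $\ell^2\mu^2n$ intersecting pairs, and at least $\alpha\mu n/8$ members of each family. Delete one sequence from each intersecting pair.
\end{proof}

\begin{lemma}[Good Edges]\label{lem:good}
Let $\vartheta=\eps^2/(8\,k!)$.
\begin{enumerate}
\item[(a)] Every vertex lies in at most $\vartheta n^{k-1}$ edges of $G$ that are not good, and in at least $\eps n^{k-1}/2$ good edges.
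\item[(b)] If $|U|\le\eps n$, then $G-U$ has a perfect fractional matching that uses only good edges and has all weights at most $2/(\eps n^{k-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that the first assertion fails at $v$. Then there is a family $\cF$ of at least $\vartheta n^{k-1}/k$ ordered edges of $G$, all with $v$ in the same position $i$, each compatible with fewer than $\beta n^k$ ordered edges of $G$. Replacing $v$ in all possible ways gives, by (D), at least $\eps\vartheta n^k/k$ ordered edges of $G$. By Lemma~\ref{lem:box} they contain at least $\beta n^{2k}$ boxes $(e,f)$ avoiding $v$. If $e'$ is obtained from $e$ by putting $v$ in position $i$, then $e'\in\cF$ and $(e',f)$ is again a box. Each pair $(e',f)$ arises at most $n$ times and $|\cF|\le n^{k-1}$. So some $e'\in\cF$ is compatible with at least $\beta n^k$ ordered edges of $G$, a contradiction. By (S), every vertex lies in more than $\eps n^{k-1}$ edges of $G$, and (a) follows.

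By (a) and (S), the good edges of $G-U$ carry a perfect fractional matching. Choose one, $\omega$, whose largest weight is as small as possible. If this weight exceeds $2/(\eps n^{k-1})$, then each vertex lies in fewer than $\eps n^{k-1}/2$ edges attaining it. By (S) there is a perfect fractional matching $\omega'$ on the other good edges. Then $(1-\lambda)\omega+\lambda\omega'$ contradicts the choice of $\omega$ for small $\lambda>0$.
\end{proof}

\section{Connecting Lemma}\label{sec:connect}

In this section and the next we fix a partition as in Lemma~\ref{lem:cycle}, so that $r\le1/\beta$. We first group most ordered edges into families within which connecting is easy.

\begin{lemma}[Ports]\label{lem:ports}
There are at most $1/\kappa$ disjoint families of ordered edges of $H$, called \emph{ports}, which cover all but at most $\beta n^k/4$ ordered edges and have the following properties. All members of a port $P$ have the same index vector $\pi(P)$. If $e,f\in P$ are disjoint and at most $\kappa n$ vertices are forbidden, then there is a path $eg_1g_2g_3f$ whose \emph{connector} $g_1g_2g_3$ avoids the forbidden vertices and has index vector $3\pi(P)$.
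\end{lemma}

\begin{proof}
While more than $\beta n^k/4$ ordered edges are uncovered, choose a family $\cE$ of at least $\beta n^k/(4r^k)$ of them with a common index vector. Apply Lemma~\ref{lem:drc} to the compatibility relation between two copies of $\cE$, whose density is bounded from below by Lemma~\ref{lem:box}. This gives a new port $P\subseteq\cE$ with $|P|\ge\kappa n^k$ in which any $e,f$ are joined by at least $4k\kappa n^{3k}$ sequences $e,g_1,g_2,g_3,f$ in $\cE$ with consecutive terms compatible. In at most $3k\kappa n^{3k}$ of them the connector contains a forbidden vertex. If $e$ and $f$ are disjoint, only $O(n^{3k-1})$ of them repeat a vertex.
\end{proof}

Put $q=4k^2$. A \emph{bridge} is a path with between $k$ and $q$ vertices whose first and last ordered edges lie in ports. Its \emph{signature} $(P,Q,y)$ consists of these two ports and its index vector. There are at most $\kappa^{-2}(r+1)^q\le\kappa^{-3}$ signatures. A signature is \emph{abundant} if at least $\kappa^{-5}$ disjoint bridges have it. For every other signature choose a maximal family of disjoint bridges, and let $B$ be the set of all vertices in these families. Then $|B|\le\kappa^{-9}$, and every bridge in
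\[H'=H-B\]
has an abundant signature. All positive codegrees of $H'$ are at least $\eps n/2$.

Let $\cD$ be the directed multigraph on the ports with one arc from $P$ to $Q$ for each abundant signature $(P,Q,y)$.

\begin{lemma}[Connecting Lemma]\label{lem:connect}
If a walk in $H'$ starts with an ordered edge from a port $P$ and ends with one from a port $Q$, then $Q$ can be reached from $P$ in $\cD$.
\end{lemma}

The difficulty is that the walk may repeat vertices for which there are no substitutes. We deal with this by induction on the number of positions in which we have many choices.

\begin{proof}
By a \emph{tuple} we mean an ordered $(k-1)$-set contained in an edge of $H'$. Write $t\to t'$ if some ordered edge of $H'$ starts with $t$ and ends with $t'$. In this case $t$ is a predecessor of $t'$, and $t'$ is a successor of $t$.

Let $\cA$ be the set of ports that can be reached from $P$ in $\cD$. Let $\cI_0$ be the set of tuples that end at least $q$ ordered edges of $H'$ from ports in $\cA$. Let $\cO_0$ be the set of tuples that start at least $q$ ordered edges of $H'$ from ports outside $\cA$. Obtain $\cI_{\ell+1}$ from $\cI_\ell$ by adding all tuples with at least $q$ predecessors in $\cI_\ell$. Likewise, obtain $\cO_{\ell+1}$ from $\cO_\ell$ by adding all tuples with at least $q$ successors in $\cO_\ell$. Put $\cI=\cI_{k^2}$ and $\cO=\cO_{k^2}$.

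A path in $H'$ that starts with a tuple from $\cI$ can be extended backwards, greedily and by at most $k^2+1$ vertices, until it starts in a port from $\cA$, provided that it never has more than $q$ vertices. The analogous statement holds for $\cO$ and forward extensions. Since $k+2(k^2+1)\le q$ and no bridge of $H'$ leaves $\cA$,
\begin{equation}\label{eq:noarc}
\text{there are no $t\in\cI$ and $t'\in\cO$ with $t\to t'$.}
\end{equation}

\subsection*{First Step} We show that every tuple lies in $\cI\cup\cO$. Suppose not. For $j=0,\dots,k-1$ we construct a family $\cF_j$ of at least $(\eps n/4k)^j$ tuples that avoids $\cI_{k^2-jk}\cup\cO_{k^2-jk}$ and whose members agree on some set of $k-1-j$ positions. The family $\cF_0$ exists by assumption.

Given $\cF_j$, let $J\subseteq[k-1]$ be its set of $k-1-j$ common positions and put $\ell=k^2-(j+1)k$. Let $\cE$ be the family of ordered edges of $H'$ that start with a member of $\cF_j$, so that $|\cE|\ge|\cF_j|\eps n/2$. For $e\in\cE$ write
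\[t_i(e)=(e_{i+1},\dots,e_k,e_1,\dots,e_{i-1}),\]
with $i$ taken modulo $k$. Then $t_{i-1}(e)\to t_i(e)$ and $t_0(e)=t_k(e)\in\cF_j$.

Call a nonempty $\cE'\subseteq\cE$ \emph{clean} if for all $e\in\cE'$ and $i\in[k]\setminus J$ at least $q$ members of $\cE'$ agree with $e$ outside position $i$. Every subfamily with more than $kqn^j$ members contains a clean one, as we see by repeatedly deleting the groups that are too small. For a clean $\cE'$ let $T_i=\{t_i(e):e\in\cE'\}$. If $i\in[k]\setminus J$, then varying $e_i$ shows that every member of $T_i$ has at least $q$ predecessors in $T_{i-1}$ and at least $q$ successors in $T_{i+1}$. So for such $i$ and all $h$,
\begin{equation}\label{eq:prop}
T_{i-1}\subseteq\cI_h\ \Rightarrow\ T_i\subseteq\cI_{h+1}\qquad\text{and}\qquad T_{i+1}\subseteq\cO_h\ \Rightarrow\ T_i\subseteq\cO_{h+1}.
\end{equation}

Let $j<k-1$, and suppose that at least half of all $e\in\cE$ have $t_i(e)\in\cI_\ell\cup\cO_\ell$ for every $i\in J$. By the pigeonhole principle there is a clean family for which each $T_i$ with $i\in J$ is contained in $\cI_\ell$ or contained in $\cO_\ell$. For $i=\min J$ the second alternative would give $T_0\subseteq\cO_{\ell+k}$ by~\eqref{eq:prop}, contrary to $T_0\subseteq\cF_j$. Hence the first alternative holds there. If it holds for some element of $J$ and $i'$ is the next one, then $T_{i'-1}\subseteq\cI$ by~\eqref{eq:prop}, so by~\eqref{eq:noarc} it holds for $i'$ as well. Thus $T_{\max J}\subseteq\cI_\ell$. Now~\eqref{eq:prop} gives $T_k\subseteq\cI_{\ell+k}$, contrary to $T_k\subseteq\cF_j$.

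Consequently there is an $i\in J$ such that $t_i(e)\notin\cI_\ell\cup\cO_\ell$ for at least $|\cE|/(2k)$ members $e$ of $\cE$. These tuples are distinct, because $e_i$ does not depend on $e$, and they agree in $|J|-1$ positions. They form $\cF_{j+1}$.

Finally let $j=k-1$. Then $J=\varnothing$ and $|\cE|\ge\beta n^k$. So there is a clean family lying entirely in ports from $\cA$ or entirely in ports outside $\cA$. In the first case $T_1\subseteq\cI_0$, and hence $T_k\subseteq\cI_k$. In the second case $T_k\subseteq\cO_0$. Both contradict $T_k\subseteq\cF_{k-1}$.

\subsection*{Second Step} Let $e\in P$ and $f\in Q$ be the first and the last ordered edge of the given walk. We may assume that $e\ne f$. The tuple ending $e$ is not in $\cO$, since otherwise $e$ would extend to a bridge leaving $\cA$. So it lies in $\cI$. By~\eqref{eq:noarc} and the first step, so do all later tuples of the walk. Therefore $f$ extends backwards to a bridge of $H'$ starting in $\cA$, and $Q\in\cA$.
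\end{proof}

\section{Absorbing Cycle}\label{sec:cycle}

Let $H^*$ consist of the edges of $H'$ that have an ordering reachable by moves from an ordered edge of $G-B$. Permuting positions shows that all orderings of such an edge are reachable. So by (C) any two ordered edges of $H^*$ are joined by moves, and hence by a walk. Moreover, $H^*$ contains every edge of $H'$ that shares $k-1$ vertices with an edge of $H^*$.

By Lemma~\ref{lem:connect}, all ports meeting $H^*$ lie in one strong component $\cD^*$ of $\cD$. Fix a port $P_0$ meeting $H^*$, and call a closed walk in $\cD^*$ based at $P_0$ a \emph{tour}. Give the arc $(P,Q,y)$ the \emph{weight} $y+3\pi(Q)$, which accounts for a bridge and the connector following it. The weight of a tour is the sum of the weights of its arcs. Let $\Sigma(\ell)$ be the set of differences of the weights of two tours of length at most $\ell$. These sets are symmetric, and $\Sigma(\ell)+\Sigma(\ell')\subseteq\Sigma(\ell+\ell')$.

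\begin{claim}\label{cl:unit}
We have $\bu_i\in\Sigma(\kappa^{-3})$ for every $i\in[r]$.
\end{claim}

\begin{proof}
Let $t$ be an ordered $(k-1)$-subset of an edge of $H^*$. There are at least $(\eps n/4)^k$ ordered edges $f$ for which $ft$ is a path in $H^*$, so some port $\iota(t)$ contains at least $\beta\kappa n^k$ of them. Similarly, some port $o(t)$ contains at least $\beta\kappa n^k$ ordered edges $f'$ for which $tf'$ is a path in $H^*$.

Let $W=v_1\dots v_\ell$ be a closed walk in $H^*$. Put $t_j=v_j\dots v_{j+k-2}$ and $e^j=v_j\dots v_{j+k-1}$, with indices modulo $\ell$. For each $j$ there are in $H^*$ a bridge $fe^jf'$ from $\iota(t_j)$ to $o(t_{j+1})$ and a bridge $ft_jf'$ from $\iota(t_j)$ to $o(t_j)$. This gives two families of $\ell$ arcs with the same multiset of tails and the same multiset of heads. Their total weights differ by $\sum_j(\pi(e^j)-\pi(t_j))=\pi(W)$. For every port of $\cD^*$ fix one path from $P_0$ and one path to $P_0$. Use them to complete each arc to a tour, and concatenate the tours within each family. The added paths cancel, so
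\begin{equation}\label{eq:closed}
\pi(W)\in\Sigma(2\ell/\kappa).
\end{equation}

An edge is a closed walk with $k$ vertices, so $\pi(e)\in\Sigma(2k/\kappa)$ for all $e\in H^*$. If a move in $H^*$ replaces a vertex of $V_i$ by one of $V_j$, it follows that $\bu_i-\bu_j\in\Sigma(4k/\kappa)$. By (S), every class contains the first entry of some ordered edge of $G-B$. Following the first entry along sequences of moves, we see that these pairs $ij$ form a connected graph on $[r]$. Hence $\bu_i-\bu_j\in\Sigma(4kr/\kappa)$ for all $i,j$.

Fix an ordered edge $e=(e_1,\dots,e_k)$ of $H^*$. Moves from $(e_2,\dots,e_k,e_1)$ to $e$ give a walk whose number of vertices is divisible by $k$. Putting $e_1$ in front and dropping the last $k$ vertices yields a closed walk whose number of vertices is $1$ modulo $k$. By~\eqref{eq:closed}, there are two tours whose weights have norms differing by $1$ modulo $k$. The first followed by $k-1$ copies of the second is a tour whose weight $y$ satisfies $\|y\|\equiv1\pmod k$. Take a shortest such tour. It never visits a port twice with the same residue, so its length is at most $k/\kappa$ and $\|y\|=O(1/\kappa)$.

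The nonnegative integer vectors $y$ and $\bu_i+\frac{\|y\|-1}{k}\pi(e)$ have the same norm, so they differ by a sum of at most $\|y\|$ differences of unit vectors. Thus $\bu_i\in\Sigma(O(r/\kappa^2))$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cycle}]
By Claim~\ref{cl:unit} there are tours $W_i^+,W_i^-$ of length at most $\kappa^{-3}$ such that the weight of $W_i^+$ exceeds that of $W_i^-$ by $\bu_i$. Let $W$ be a tour of length at most $2\kappa^{-2}$ in which every port of $\cD^*$ occurs as an inner vertex.

The tour $W$ and $p$ copies of each $W_i^\pm$ have at most $\kappa^{-4}$ arcs in total, counted with multiplicity. By abundance we can greedily represent them by disjoint bridges. For every ordered pair of distinct chosen bridges such that the first ends in the port where the second starts, choose a connector between them. By Lemma~\ref{lem:ports} we can keep all bridges and connectors disjoint. Together they occupy a set $R$ with $|R|\le\kappa^{-9}$.

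For $x\in\{0,\dots,p\}^r$, follow $W$ and then, for each $i$, follow $x_i$ copies of $W_i^+$ and $p-x_i$ copies of $W_i^-$. The corresponding bridges and connectors form a cycle $C'_x\subseteq H[R]$ whose index vector is the weight of this tour. Hence $\pi(C'_x)=\pi(C'_0)+x$. By the choice of $W$, each port of $\cD^*$ has a connector that is used by all these cycles.

Let $e$ be an ordered good edge. Among the ordered edges of $G$ compatible with $e$, at least $\beta n^k/2$ lie in ports and avoid $B\cup R$. So at least $\beta\kappa n^k/2$ of these lie in a single port, which belongs to $\cD^*$. Every box among them is a host serving $e$. By Lemma~\ref{lem:box} and Lemma~\ref{lem:select} with $\mu=\rho^2$, there is a family of at most $\rho^2n$ disjoint hosts that avoid $R$ and satisfy (a), each consisting of two members of one port of $\cD^*$.

For every port containing hosts, replace its common connector by a path through all these hosts, joined by new connectors from Lemma~\ref{lem:ports}. We make the same replacement in all cycles $C'_x$ and call the results $C_x$. Let $U$ consist of $R$, the hosts, and the new connectors. Then $|U|=O(\rho^2n)\le\rho n\le\kappa n$, so Lemma~\ref{lem:ports} was applicable throughout. Since $U\setminus V(C_x)\subseteq R$, properties (b) and (c) hold.
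\end{proof}

\section{Absorbing Set}\label{sec:set}

We use the lattice-based absorption method of Han~\cite{Han}, which builds on work of Keevash and Mycroft~\cite{KM} and of Lo and Markstr\"om~\cite{LM}. Lemma~\ref{lem:drc} keeps the size of the absorbers independent of $\eps$.

\begin{proof}[Proof of Lemma~\ref{lem:set}]
We first construct the partition. Let $F$ be the bipartite graph between $V$ and $V^{k-1}$ in which $v$ and $S$ are adjacent if together they form a good edge. By Lemma~\ref{lem:good}(a), every $v\in V$ has degree at least $\eps n^{k-1}/2$ in $F$. Apply Lemma~\ref{lem:drc} repeatedly to the vertices of $V$ not yet covered, until fewer than $\eps^2n/8$ remain. We obtain disjoint sets $X_1,\dots,X_r$ of size at least $m=\lceil\eps^3n/64\rceil$, so $r\le64\eps^{-3}$. Any two vertices of the same $X_i$ are joined by at least $2^{-18}\eps^7n^{2k-1}$ walks of length four in $F$. Put $X=X_1\cup\dots\cup X_r$.

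Let $v\notin X$. By (D) there are at least $\eps^2n^k/2$ pairs $(S,u)$ such that $S$ is adjacent to $v$ in $F$ and forms an edge of $G$ with $u$. This edge fails to be good for at most $\eps^2n^k/8$ pairs, and $u\notin X$ for at most $\eps^2n^k/8$ pairs. So for some $i$ there are at least $\eps^2n^k/(4r)$ walks of length two from $v$ to $X_i$. Assign $v$ to such an $i$, and let $V_i$ consist of $X_i$ and the vertices assigned to $i$.

Let $\cT$ be the set of index vectors attained by at least $\beta n^k$ good edges inside $X$. Then $|\cT|\le r^k$. We claim that every $z\in\mathbb R^r$ can be written as
\begin{equation}\label{eq:span}
z=\sum_{\tau\in\cT}c_\tau\tau\qquad\text{with}\qquad\sum_{\tau\in\cT}|c_\tau|\le128\eps^{-3}\|z\|.
\end{equation}
Indeed, apply Lemma~\ref{lem:good}(b) to $G[X]$ and to $G[X]$ with $m$ vertices of $X_i$ removed. The difference of the two fractional matchings expresses $m\bu_i$ as a combination of index vectors of good edges inside $X$, with coefficients of total absolute value at most $n$. The edges whose index vector is not in $\cT$ contribute a vector of norm at most $4kr^k\beta n/\eps\le m/2$. By linearity, every $z$ is within distance $\|z\|/2$ of a combination of $\cT$ whose coefficients have total absolute value at most $(n/m)\|z\|$. Iterating this on the remainder proves~\eqref{eq:span}.

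Next we construct the absorbers. A \emph{switcher} for distinct vertices $u,v$ is a sequence of $3k-1$ further distinct vertices that has a perfect good matching after adding $u$, and also after adding $v$. If $uS_1u_1S_2u_2S_3v$ is a walk in $F$ in which no vertex of $V$ occurs twice, then its interior is a switcher. The same holds for the interior of such a walk of length four, followed by a disjoint ordered good edge. Repetitions occur in only $O(n^{3k-2})$ sequences. Hence any distinct $u\in V_i$ and $v\in X_i$ have at least $\beta n^{3k-1}$ switchers.

Let $T=\{u_1,\dots,u_k\}$ satisfy $\pi(T)\in\cT$. Choose a good edge $\{v_1,\dots,v_k\}\subseteq X$ with $v_j$ in the class of $u_j$, and a switcher for each pair $u_j,v_j$. If these $3k^2$ vertices are distinct and avoid $T\cup U$, we call their sequence a \emph{$T$-absorber}. It has a perfect good matching both with and without $T$. There are at least $\beta^{k+1}n^{3k^2}/2$ such absorbers. By Lemma~\ref{lem:select} there is a family of at most $\sigma^2n$ disjoint absorbers containing at least $\sigma^4n$ $T$-absorbers for each such $T$. Let $A_1$ be its vertex set.

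Put $h=\lceil128\eps^{-3}\zeta n\rceil$ and choose any $A_2\subseteq V\setminus(U\cup A_1)$ with $\pi(A_2)=h\sum_{\tau\in\cT}\tau$. Then $A=A_1\cup A_2$ has at most $\sigma n$ vertices. Given $L$, write $\pi(L)$ as in~\eqref{eq:span} and put
\[x=\pi(L)-\sum_{\tau\in\cT}\lfloor c_\tau\rfloor\tau=\sum_{\tau\in\cT}(c_\tau-\lfloor c_\tau\rfloor)\tau.\]
This is a nonnegative integer vector of norm at most $p$. If $L'$ avoids $A$ and $\pi(L')=\pi(L)-x$, then $\pi(A_2\cup L')=\sum_\tau(h+\lfloor c_\tau\rfloor)\tau$, with coefficients between $0$ and $2h$. So $A_2\cup L'$ splits into at most $2hr^k\le\sigma^4n$ sets with index vectors in $\cT$. Giving each of them its own absorber yields a perfect good matching of $A\cup L'$.
\end{proof}

\section{Long Paths}\label{sec:long}

We need the following consequence of a theorem of Molloy and Reed~\cite[Theorem~2]{MR}; see~\cite[Section~2]{EGJ} for this formulation.

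\begin{theorem}[Molloy and Reed]\label{thm:MR}
Let $\Delta$ be sufficiently large in terms of $k$. Suppose that in a $k$-graph every vertex lies in at most $\Delta$ edges and every pair of vertices lies in at most $\Delta^{1/2}$ edges. Then the edges can be partitioned into at most $\Delta+\Delta^{1-1/(2k)}\log^5\Delta$ matchings.
\end{theorem}

We apply it to a random subgraph so sparse that all its large sets of edges contain compatible pairs.

\begin{proof}[Proof of Lemma~\ref{lem:long}]
Fix one ordering of each edge. Let $\gamma=2^{-k-3}$ and $\Delta=n^\gamma$. By~\eqref{eq:hier} we have $\eps\ge\zeta\ge n^{-\gamma/(4k)}$. Take a fractional matching $\omega$ of $G-U$ as in Lemma~\ref{lem:good}(b), and select each edge $e$ independently with probability $\Delta\omega(e)$. In expectation, every vertex of $G-U$ lies in $\Delta$ selected edges and every pair in at most $2\Delta/(\eps n)\le1$. By Chernoff's inequality, with probability close to $1$ all these numbers are $\Delta\pm\Delta^{2/3}$ and at most $\Delta^{1/2}$, respectively. Apply Theorem~\ref{thm:MR} with $\Delta+\Delta^{2/3}$ in place of $\Delta$. The largest of the matchings misses at most $\Delta^{-1/(3k)}n\le\zeta n/2$ vertices of $G-U$.

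It remains to show that, with probability close to $1$, any $\zeta n$ selected edges include a compatible pair. We use the algorithm of Kleitman and Winston~\cite{KW}. By Lemma~\ref{lem:box}, every family of at least $n^{k-2\gamma}$ ordered edges has a member compatible with at least $n^{k-1/4}/2$ others. Fix one such member for each such family.

Let $I$ be a set of pairwise incompatible edges. Start with the family of all edges. While at least $n^{k-2\gamma}$ remain, delete the fixed member $e$ of the current family. If $e\in I$, also record $e$ and delete all edges compatible with it. At most $2n^{1/4}$ edges are recorded. The final family contains all other members of $I$ and is determined by the recorded set.

Thus there are at most $\exp(n^{1/3})$ possible final families. In each of them the expected number of selected edges is at most $2n^{1-\gamma}/\eps\le\zeta n/20$. By Chernoff's inequality and the union bound, with probability close to $1$ none of them contains $\zeta n/2$ selected edges. In that case every set $I$ of pairwise incompatible selected edges has size at most $\zeta n/2+2n^{1/4}<\zeta n$.
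\end{proof}

\section{Degree Conditions}\label{sec:degree}

We begin with one lemma for checking (C) and one for checking (S). Given a set $B$, call two $(k-1)$-sets \emph{linked} if they are equivalent under the relation generated by lying in a common edge of $H-B$. The following way of exchanging two entries also appears in~\cite{Zhang}.

\begin{lemma}\label{lem:C}
Let $e$ be an edge of $H-B$ such that for all distinct $x,y\in e$ the edge $xy$ lies in a non-bipartite component of $L_{e\setminus\{x,y\}}-B$. Suppose that every edge of $G-B$ contains a set linked to a subset of $e$. Then any two ordered edges of $G-B$ are joined by moves in $H-B$.
\end{lemma}

\begin{proof}
Every ordered edge of $G-B$ can be moved to some ordering of $e$. Given $x,y\in e$, follow an odd closed walk in the link that starts with $xy$, changing the two corresponding entries alternately. This exchanges $x$ and $y$. So all orderings of $e$ are joined by moves.
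\end{proof}

\begin{lemma}\label{lem:S}
Let $t\ge\eps'n$ be an integer and put $g=(k+2)t$. Suppose that every vertex of an $n$-vertex $k$-graph $G$ lies in more than $gn^{k-2}$ edges, and that (S) fails for $\eps'$. Then there are reals $w_1\le\dots\le w_n$ with negative sum and vertex sets $W_1,\dots,W_n$ with
\[|W_j|\ge\max(j-g,0)+t\]
such that $W_{j_1}\times\dots\times W_{j_k}$ contains at most $k!\,\eps'n^k$ ordered edges of $G$ whenever $w_{j_1}+\dots+w_{j_k}<0$.
\end{lemma}

\begin{proof}
Let $G'$ be a subgraph witnessing the failure of (S). By Farkas' lemma, its vertices have real weights with negative sum such that every edge of $G'$ has nonnegative weight. Let $T^-$ consist of the $t$ lightest vertices and $T^+$ of the $kt$ heaviest ones. These sets can be taken disjoint, as $g<n$. Let $\mu$ be the least weight in $T^+$. The lightest vertex lies in an edge of $G'$ avoiding $T^+$, so its weight is at least $-(k-1)\mu$. Hence $\mu>0$, and $T^-\cup T^+$ has nonnegative total weight.

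The other vertices of $G'$, of which there are at least $n-g$, therefore have negative total weight. List their weights in increasing order, and put copies of the smallest one in front to obtain $w_1,\dots,w_n$. Let $W_j$ be the set of vertices of $G'$ of weight at most $w_j$. It contains $T^-$ and at least $j-g$ further vertices. Finally, every edge of $G[V(G')]$ with negative weight is among the at most $\eps'n^k$ deleted edges.
\end{proof}

In both parts of the proof of Lemma~\ref{lem:degree} we choose $\eps'\ll\xi\ll\eps$ and put $t=\lceil\xi n\rceil$ and $g=(k+2)t$. Part (a) adapts Zhang's arguments for connectivity and fractional matchings~\cite{Zhang}. The point is that for $k\ge3$ the fractional matching exists with room to spare, so that $s$ is needed only for (C).

\begin{proof}[Proof of Lemma~\ref{lem:degree}(a)]
Property (D) is clear. For (C), let $|B|\le s-2$ and $i_0=\lfloor(N-s)/2\rfloor$. We first note that in every link $L_A$ the neighbourhood $\Gamma(I)$ of a vertex set $I$ satisfies
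\begin{equation}\label{eq:expand}
|\Gamma(I)|\ge|I|+s\qquad\text{if $1\le|I|\le i_0$ and $|I|<\min A$.}
\end{equation}
To see this, put $i=|I|$. Under (Z1), some vertex of $I$ has degree at least $i+s$. Under (Z2), either $I$ contains a vertex of degree at least $N-i\ge i+s$, or all vertices of such degree lie outside $I$ and thus have a neighbour in $I$.

Let $Y=[n]\setminus([i_0]\cup B)$ and $A\subseteq Y$. If $L_A-B$ were disconnected or bipartite, there would be a nonempty set $I$ with at most $\min(|I|,(N-|B|)/2)$ neighbours outside $B$. A subset of $I$ of size $\min(|I|,i_0)$ would then violate~\eqref{eq:expand}. So $L_A-B$ is connected and not bipartite. In particular, all $(k-1)$-subsets of $Y$ are linked. Applying~\eqref{eq:expand} to $i_0$ vertices of $Y\setminus A$ shows that $Y$ contains an edge.

Now let $S$ avoid $B$, suppose that $u=\min S\le i_0$, and put $A=S\setminus\{u\}$. By~\eqref{eq:expand}, the component of $u$ in $L_A-B$ is not contained in $[u]$. So $S$ is linked to a set with a larger sum of elements. Repeating this, we reach a subset of $Y$. Thus (C) follows from Lemma~\ref{lem:C}.

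Suppose that (S) fails, and take $w_j$ and $W_j$ from Lemma~\ref{lem:S}. Let $j\le j_0=\lceil2(n+1)/3\rceil$, and put $h=\lceil j/2\rceil$ and $W'=W_{n+1-h}$. At most $h+g$ vertices lie outside $W'$. We claim that $W_j^{k-1}\times W'$ contains at least $(t-k)^k$ ordered edges. If $h+g\le\eps n/2$, this follows from the minimum codegree. Otherwise $i=h+g+t$ satisfies $i<N/2$ and $|W_j|\ge i+t+k$. Let $A$ consist of any $k-2$ vertices of $W_j$ larger than $i$. Under (Z1), at least $t$ vertices of $W_j$ have at least $t$ neighbours in $W'$ in the graph $L_A$. Under (Z2), at least $t$ vertices of $W'$ have at least $t$ neighbours in $W_j$. The claim follows.

Since $(t-k)^k>k!\,\eps'n^k$, we obtain $(k-1)w_j+w_{n+1-\lceil j/2\rceil}\ge0$ for all $j\le j_0$. For $j=j_0$ this gives $w_{j_0}\ge0$. Hence every negative $w_j$ satisfies $w_{n+1-\lceil j/2\rceil}\ge2|w_j|$. Each index occurs on the left for at most two values of $j$, so $\sum_jw_j\ge0$, a contradiction.
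\end{proof}

For the remaining proofs we need one property of feasible sequences.

\begin{lemma}\label{lem:feas}
If $i$ is a critical index of a feasible sequence, then at least $(k-1)i$ terms exceed $n-i$. In particular,
\begin{equation}\label{eq:chv}
i\le n/k\qquad\text{and}\qquad a_{n+1-i}>n-i.
\end{equation}
\end{lemma}

\begin{proof}
Let $m$ be the maximum of $i$ and the number of terms exceeding $n-i$, so that $m\le n-i$. Let $w$ equal $-(k-1)$ on the first $i$ indices, $1$ on the last $m$, and $0$ elsewhere. Consider a free pair $(u,v)$. If $u\le i$, then $v$ and $n+1-a_u$ are among the last $m$ indices. If $n+1-a_u\le i$, then so are $u$ and $v$. In all other cases~\eqref{eq:LP} has no negative term. Thus~\eqref{eq:LP} holds, and feasibility gives $m\ge(k-1)i$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:degree}(b)]
Call a free pair $(u,v)$ \emph{essential} if $u$ is not critical. The inequalities~\eqref{eq:LP} for essential pairs imply all the others. Indeed, let $(u,v)$ be free with $u$ critical, and let $v_0$ be the least index with $a_{v_0}>n-u$. Then $v_0$ exceeds all critical indices, so $(v_0,v_0)$ is essential. We have $v_0\le v$ and $n+1-a_{v_0}\le u$, and~\eqref{eq:chv} gives $v_0\le n+1-a_u$. So the inequality for $(v_0,v_0)$ implies the one for $(u,v)$.

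A $(k-1)$-set with smallest elements $u_1<u_2$ is \emph{safe} if some essential pair $(u,v)$, its \emph{witness}, satisfies $u\le u_1+s$ and $v\le u_2+s$. Let $G_0$ consist of the edges of $H$ that contain a safe set. Let $G$ be the largest subgraph of $G_0$ in which all positive codegrees are at least $\eps'n$. It arises by repeatedly deleting the edges through a set of smaller codegree, so at most $\eps'n^k$ edges are lost. Since $\delta_{k-1}(H)\ge s$, property (D) holds.

\subsection*{Connectivity} Let $|B|\le s/2$ and $Y=\{v\in[n]\setminus B:v+s>n/2\}$. By~\eqref{eq:chv} the index $\lfloor n/2\rfloor$ is not critical. So every $(k-1)$-subset of $Y$ has more than $n/2$ neighbours outside $B$, and any two of these sets have a common neighbour outside $B$. Hence all of them are linked. As $|Y|>n/2$, there is an edge $e\subseteq Y$, and each pair $xy\subseteq e$ lies in a triangle of $L_{e\setminus\{x,y\}}-B$. By Lemma~\ref{lem:C}, it suffices to link every safe set avoiding $B$ to a subset of $Y$.

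We climb along the vertex order, as in~\cite{Sch}. Take such a set with witness $(u,v)$. Among the sets linked to it that have the same witness, choose $S$ with the largest sum of elements. Let $u_1=\min S$, and suppose that $j=u_1+s\le n/2$. No neighbour of $S$ outside $B$ exceeds $u_1$, since it could replace $u_1$. Therefore $a_j+s\le d(S)\le u_1+|B|$, and $j$ is critical.

Let $i$ be the least critical index with $i\ge u$. Then $u<i\le j$ and $i-1$ is not critical, so $d(S)\ge a_{i-1}+s\ge i+s$. Pick $y>n-s$ outside $B\cup S$, and let $S'=(S\setminus\{u_1\})\cup\{y\}$. As $\min S'+s\ge v$ and $a_v>n-i$, we have $d(S')\ge n-i-k+1$. So $S$ and $S'$ have at least $s-k+1>|B|$ common neighbours and are linked. This contradicts the choice of $S$. Thus $S\subseteq Y$, and (C) holds.

\subsection*{Fractional matchings} Every vertex $x$ is a neighbour of at least $(s-k)^{k-1}/(k-1)!$ safe sets. Indeed, if $1$ is critical, then $a_n=n$ by~\eqref{eq:chv}. So all $(k-1)$-sets of the last $s$ vertices have full codegree, and they are safe with witness $(n,n)$. If $1$ is not critical, then $(1,n)$ is essential by~\eqref{eq:chv}. So every $(k-1)$-set containing $k-2$ of the last $s$ vertices is safe, and we use $\delta_{k-1}(H)\ge s$.

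From these safe sets discard those of codegree $0$ in $G$, of which there are at most $k\eps'n^k/s$. Then repeatedly discard all sets through a $(k-2)$-set that lies in fewer than $\eps'n$ of the remaining ones. This removes at most $\eps'n^{k-1}$ further sets. Adding to $G$ the edges formed by $x$ and the surviving sets preserves (D), so these edges already belong to $G$. Hence $x$ lies in more than $gn^{k-2}$ edges of $G$.

Suppose that (S) fails, and take $w_j$ and $W_j$ from Lemma~\ref{lem:S}. By feasibility, \eqref{eq:LP} fails for some essential pair $(u,v)$. As $g\le s$, each $W_j$ contains at least $t$ vertices that are at least $j-s$. Choose one such vertex from $W_u$ and $k-2$ further ones from $W_v$. They form a safe set of codegree at least $\min(a_u+s,n-k+1)$ in $H$, which thus has at least $t-k$ neighbours in $W_{n+1-a_u}$. So $W_u\times W_v^{k-2}\times W_{n+1-a_u}$ contains at least $(t-k)^k>2\,k!\,\eps'n^k$ ordered edges of $G_0$. More than $k!\,\eps'n^k$ of them belong to $G$, a contradiction.
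\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}(ii)]
Suppose first that some critical $i$ exceeds $n/k$. We use a construction of Han and Zhao~\cite{HZ}. Let $j=\lceil ki/n\rceil$, so that $2\le j\le k-1$, and take all $k$-sets $e$ with $|e\cap[i]|\ne j$. A $(k-1)$-set has full codegree if it avoids $[i]$, and codegree at least $i-k+1$ otherwise. Along a Hamiltonian cycle, $|e\cap[i]|$ would change by at most one in each step and have average $ki/n\in(j-1,j]$. This is impossible without taking the value $j$.

Now let all critical indices be at most $n/k$. If one of them, $i$, has $a_{n+1-i}\le n-i$, we raise the first $i$ terms to $i$, the last $i$ terms to $n$, and the others to $n-i$. The new sequence has $i$ as its only critical index, and it is not feasible by Lemma~\ref{lem:feas}. So we may assume that~\eqref{eq:chv} holds for all critical $i$. Let $X=[i^*]$, where $i^*$ is the largest critical index, or $X=\varnothing$ if there is none. Let $w_1\le\dots\le w_n$ satisfy~\eqref{eq:LP} and have negative sum.

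A set with smallest elements $u_1<u_2$ is \emph{trapped} by a critical index $i$ if $u_1\le i$ and $a_{u_2}\le n-i$. If no such $i$ exists, then $(u_1,u_2)$ is a free pair and we call the set \emph{free}. Every trapped set meets $X$, every set with two elements in $X$ is trapped, and all $(k-1)$-subsets of a free $k$-set are free. Let $H$ have two kinds of edges: the free $k$-sets $e$ with $\sum_{v\in e}w_v\ge0$, and the $k$-sets all of whose $(k-1)$-subsets are trapped.

Let $S$ be a $(k-1)$-set with $\min S=u_1$. If $S$ is trapped by $i$, then every $z\in[i]\setminus S$ completes it to an edge of the second kind, and $i\ge a_{u_1}$. If $S$ is free, consider any $z\ge n+1-a_{u_1}$ outside $S$. By~\eqref{eq:LP}, the set $S\cup\{z\}$ has nonnegative weight. If it were trapped by some $i$, its two smallest elements would be $z$ and $u_1$. For $z<u_1$ we would get $a_{u_1}\le n-i$ and so $z>i$. For $z>u_1$ we would get $a_{u_1}\le i$ and so $a_z\ge a_{n+1-i}>n-i$. Both are impossible, so $S\cup\{z\}$ is an edge of the first kind. In either case $d(S)\ge a_{u_1}-k+1$.

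Edges of different kinds never share $k-1$ vertices, so a Hamiltonian cycle would use only one kind. For the first kind, summing over its edges gives $k\sum_vw_v\ge0$, which is false. Edges of the second kind have at least two vertices in $X$, which gives $k|X|\ge2n$. This contradicts $i^*\le n/k$.
\end{proof}

\section{Concluding Remarks}\label{sec:end}

Our results do not settle the exact problems raised in~\cite{Sch} and~\cite{Zhang}. Without an assumption on the minimum codegree, we do not know whether a constant $s=s(k)$ suffices in~\eqref{eq:posa} or in $Z(s)$. For $k=3$ and~\eqref{eq:posa}, Example~\ref{ex}(i) and Corollary~\ref{cor:main} leave the range between $2$ and $n^{1-c}$. By Theorem~\ref{thm:main}, a counterexample with error term $s$ must contain a $(k-1)$-set of codegree $O(ns^{-1/K})$. So what remains is to understand sets of sublinear codegree, for which Lemma~\ref{lem:box} eventually gives no information.

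It would also be interesting to reduce the gap between the two parts of Theorem~\ref{thm:seq} to a constant. There the fractional matching may exist with no room to spare, so this would require a version of Proposition~\ref{prop:crit} in which (S) is weakened in the same way as (C).

\end{document}
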